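\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\Iv}{I_{\rm ver}}
\newcommand{\Iu}{I_{\rm up}}
\newcommand{\Id}{I_{\rm dec}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Dominance of the more selfish type in the \\ spatial producer-consumer model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lanchier conjectured that, in the two-type producer-consumer model on $\Z^d$, a selfish type eliminates every less selfish competitor. For two selfish types, he proved this for the one-dimensional nearest neighbor process, and otherwise only when one type is almost completely selfish. We prove that the more selfish type wins in the entire conjectured parameter region, for every dimension and every range, when the process starts from a product measure in which this type has density one half, or even slightly less. For arbitrary initial configurations, we prove the conjecture outside a strip whose width vanishes as the range grows and, for every range, in an explicit region with a corner at the voter model. The full conjecture remains open.
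\end{abstract}

\section{Introduction}

Kang and Lanchier \cite{KL} proposed a spin system in which each individual produces a resource and is replaced by a neighbor chosen according to its ability to consume that resource. Lanchier \cite{L} analyzed several parts of the two-type phase diagram. He left open most of the region in which both types favor their own kind. The mean-field model is bistable there, but simulations suggest that the slightest asymmetry selects a winner. This region is the subject of the present paper.

\subsection*{Model description.}

Each vertex of $\Z^d$ has type 1 or type 2. We write $x \sim y$ when $0 < \|x-y\|_1 \leq M$, and let $N$ be the number of neighbors of a vertex. The process $(\eta_t)$ has two parameters $a_1, a_2 \in [0,1]$. A vertex of type $j$ that sees a fraction $u$ of neighbors of the other type flips at rate $g_{a_j}(u)$, where
$$ g_a(u) \ = \ \frac{(1-a)\,u}{a\,(1-u) + (1-a)\,u} \quad \hbox{for } 0<u<1, \qquad g_a(0)=0, \quad g_a(1)=1. $$
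It is convenient to write
$$ g_{a_j}(u) \ = \ \frac{u}{1+s_j(1-u)} \qquad \hbox{where} \qquad s_j \ = \ \frac{2a_j-1}{1-a_j} \ \in \ [-1,\infty]. $$
Type $j$ is {\bf selfish} if $a_j>1/2$, that is, $s_j>0$. The rate $g_a(u)$ is nondecreasing in $u$ and nonincreasing in $a$. Hence the process is attractive, and the set of type 2 vertices is stochastically nondecreasing in $a_2$ and nonincreasing in $a_1$ \cite[Chapter III]{Lig}.

\subsection*{The mean-field approximation.}

Suppose that $0<s_1,s_2<\infty$. In a well-mixed population, the density of type 2 tends to one if it starts above
$$ v_* \ = \ s_1/(s_1+s_2) $$
and to zero if it starts below $v_*$, see \cite{L}. Either type can therefore prevail.

\subsection*{The stochastic spatial model.}

We use two notions of victory, the first of which comes from \cite{L}.

\begin{defin}
We say that
\begin{enumerate}
\item type $i$ {\bf wins} if $P(\eta_t(x)=i) \to 1$ for all $x$, from every initial configuration with infinitely many vertices of type $i$;
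\item type $i$ {\bf wins from density} $p$ if the same limit holds when the initial types are independent and equal to $i$ with probability $p$.
\end{enumerate}
\end{defin}

\noindent Lanchier's conjecture is that, for all $d$ and $M$, type 2 wins whenever
\begin{equation}\label{region}
 a_2 \ > \ \max(a_1,1/2).
\end{equation}
He proved it in three cases: $M=d=1$; $a_1<1/2<a_2$; and $a_2>1-\rho$, where $\rho>0$ depends on $a_1<1$ and comes from a perturbation argument. We know of no later work on the conjecture itself. The closest result is due to Cox, Durrett and Perkins \cite{CDP}, whose theory covers small perturbations of the voter model in $d \geq 3$. It confirms the analogous conjecture of Neuhauser and Pacala \cite{NP} for the Lotka-Volterra model asymptotically at the voter point. Except when $M=d=1$, none of these results reaches the diagonal away from that point and from $a_1=a_2=1$. Our main theorem covers all of \eqref{region}.

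\begin{theor}\label{th:main}
Let $d$ and $M$ be arbitrary and assume \eqref{region}. Then there is $\delta>0$ such that type 2 wins from every density $p \geq 1/2-\delta$.
\end{theor}

When $a_1=a_2$ and $p=1/2$, both densities stay equal to one half by symmetry. The theorem thus locates the phase transition exactly: if at least one type is selfish, type 2 wins from density one half if and only if $a_1<a_2$. By Fatou's lemma, it also excludes coexistence in the sense of \cite{L} throughout \eqref{region}.

The proof is not perturbative. We construct the process so that, whatever the updates, a given vertex has type 2 with conditional probability at least one half. We then show that, for a suitable bias, the updates almost determine this type, which must therefore be 2. Small influences were used to study monotone symmetric voting rules by Kalai \cite{K} and by Mossel, Neeman and Tamuz \cite{MNT}, and juntas were used to study intersecting families by Dinur and Friedgut \cite{DF}. The difficulty here is that, given the updates, a single initial spin may have a large influence, as it does in the voter model.

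The next two results remove the assumption on the initial configuration. The first says that the conjecture is asymptotically true for long range interactions.

\begin{theor}\label{th:range}
For all $d$ and $\delta>0$ there is $M_0$ such that, for all $M \geq M_0$, type 2 wins whenever $a_2 \geq \max(a_1,1/2)+\delta$.
\end{theor}

The second holds for all ranges. It contains the last two cases of \cite{L} quoted above, makes $\rho$ explicit, and joins them into a region that extends to the voter point.

\begin{theor}\label{th:cone}
For all $d$ and $M$, type 2 wins whenever $s_2>2N\max(s_1,0)$.
\end{theor}

In Theorems \ref{th:range} and \ref{th:cone}, we show in fact that each vertex is eventually of type 2 almost surely. Our results stop short of the full conjecture: for fixed $(d,M) \neq (1,1)$ and parameters near the diagonal, we do not show that type 2 can invade from a small density. The three theorems are proved in the next three sections, each of which has its own notation.

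\section{Selfish-selfish interactions}

This section proves Theorem \ref{th:main}. We write $+1$ for type 2 and $-1$ for type 1. Constants may depend on $d$, $M$, $a_1$ and $a_2$.

\subsection*{Coupling with a biased unanimity rule.}

Fix $a$ with $\max(a_1,1/2)<a<a_2$ and let $\theta=(1-a)/a \in (0,1)$. Then
\begin{equation}\label{series}
 g_a(u) \ = \ \frac{\theta u}{1-(1-\theta)u} \ = \ \sum_{k \geq 1} \theta(1-\theta)^{k-1}u^k.
\end{equation}
Choose $k$ with probability $\theta(1-\theta)^{k-1}$, sample $k$ neighbors of the origin uniformly with replacement, and let $A$ be the set obtained. For $\ep \in [0,1/2]$, let $(\xi_t)$ be the process in which each vertex $x$ is updated at rate one, each update carrying an independent mark.
\begin{enumerate}
\item With probability $1-\ep$, the mark is a copy of $A$. If all the spins in $x+A$ agree, then $x$ adopts their value. Otherwise it keeps its spin.
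\item With probability $\ep$, the mark is $\star$, and $x$ adopts the largest spin among its neighbors. This is the perturbation used in \cite{L}.
\end{enumerate}
The {\bf outcome} of an update at $x$ is the spin of $x$ just after it. We will use four properties.
\begin{enumerate}
\item[(P1)] For each mark, the outcome is a nondecreasing function of the configuration.
\item[(P2)] If all the neighbors of $x$ have the same spin, then this spin is the outcome.
\item[(P3)] For $y \sim x$, the mark $\{y-x\}$, called ``copy $y$'', has probability at least $\kappa=\theta/(2N)$.
\item[(P4)] For each mark, the outcomes in the configurations $\xi$ and $-\xi$ have a nonnegative sum.
\end{enumerate}
Suppose that a fraction $u \in (0,1)$ of the neighbors disagree with $x$. By \eqref{series}, a minus at $x$ flips at rate $(1-\ep)g_a(u)+\ep$, and a plus at rate $(1-\ep)g_a(u)$. For $u \in \{0,1\}$ the rate is $u$. Hence $(\eta_t)$ dominates $(\xi_t)$ as soon as $\ep \leq \ep_0$, where
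$$ \ep_0 \ = \ \min_{0<k<N} \ \min\{1/2,\ g_{a_1}(k/N)-g_a(k/N),\ g_a(k/N)-g_{a_2}(k/N)\} \ > \ 0. $$

We run $(\xi_t)$ on the torus $V=(\Z/n\Z)^d$, with $n>4M$, up to a time $T \geq 1$. No constant below depends on $n$ or $T$. The initial spins are independent and equal to $+1$ with probability $p$, and $\omega$ is the Poisson process of marked updates in $V \times (0,T)$. Set
$$ f \ = \ f(\xi_0,\omega) \ = \ \xi_T(0) \qquad \hbox{and} \qquad \rho(p,\ep) \ = \ P(f=+1). $$
By (P1) and (P4), each update preserves the relation $\xi+\xi' \geq 0$ between two configurations. Thus $f(\xi_0,\omega)+f(-\xi_0,\omega) \geq 0$. By symmetry at $p=1/2$ and monotonicity in $p$, every finite sequence of updates $\omega$ satisfies
\begin{equation}\label{half}
 E(f \mid \omega) \ \geq \ 0 \quad \hbox{for all } p \geq 1/2.
\end{equation}

\subsection*{Pivotal vertices and pivotal updates.}

A vertex is {\bf pivotal} if flipping its initial spin changes $f$. An update is {\bf pivotal} if deleting it changes $f$. An update at $x$ is {\bf decisive} if $x$ has neighbors of both spins at that time and overwriting the outcome with $+1$ or with $-1$ gives different values of $f$. Whether an update is decisive does not depend on its own mark.

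Let $\Iv$, $\Iu$ and $\Id$ be the expected numbers of pivotal vertices, pivotal updates and decisive updates. Russo's formula, applied conditionally on the times and locations of the updates, gives
\begin{equation}\label{russo}
 \partial_p\rho \ = \ \Iv \qquad \hbox{and} \qquad \partial_\ep\rho \ \geq \ \kappa\,\Id.
\end{equation}
Indeed, the mark is irrelevant when the neighbors agree. When they do not, $\star$ has outcome $+1$ while $A$ has outcome $-1$ with probability at least $\kappa$. We compare the three quantities by local modifications, in the spirit of Aizenman and Grimmett \cite{AG}.

\begin{lemma}\label{lem:compare}
There is $C_0 \geq 1$ such that $\Iv+\Iu \leq C_0\,\partial_\ep\rho$ for all $p \in [1/4,3/4]$ and $\ep \in (0,1/2]$.
\end{lemma}

\begin{proof}
Let $B_x$ consist of $x$ and its neighbors. Call an update at $x$ \emph{early} if no update in $B_x$ precedes it. Consider a pivotal update $r$ at $x$ that is not decisive. All the neighbors of $x$ then have the same spin $\sigma$, the update flips $x$ from $-\sigma$ to $\sigma$, and $f=\sigma$. Overwriting the outcome with $-\sigma$ gives $f=-\sigma$.

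Suppose that $r$ is not early, and let $r'$, at vertex $y$, be the last update in $B_x$ before $r$. The spins in $B_x$ are constant between $r'$ and $r$, so $y \neq x$ by (P2). The outcome of $r'$ is $\sigma$ while the neighbor $x$ of $y$ has spin $-\sigma$. By (P2) again, $y$ has neighbors of both spins at that time. Now replace the mark of $r$ with ``copy $y$''. This leaves $f=\sigma$. If in addition the outcome of $r'$ is overwritten with $-\sigma$, then the outcome of $r$ becomes $-\sigma$, and $f=-\sigma$ by (P1). So $r'$ has become decisive.

Given the times and locations of the updates, $r'$ is determined by $r$, each $r'$ comes from at most $N$ updates $r$, and the change of mark costs a factor at most $1/\kappa$. The expected number of pivotal updates that are decisive or not early is therefore at most $C_1\Id$, where $C_1=1+N/\kappa$.

If $r$ is early, then replacing its mark with ``copy $x+e_1$'' makes the vertex $x+e_1$ pivotal, for the same reason. Each vertex has at most one early update, so
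\begin{equation}\label{up}
 \Iu \ \leq \ C_1\Id+\kappa^{-1}\Iv.
\end{equation}
Moreover, an early pivotal update at $x$ has the same effect as flipping $\xi_0(x)$, so $x$ is pivotal once this update is deleted. By the Mecke formula, the expected number $\Iu(h)$ of pivotal updates before time $h$ satisfies
\begin{equation}\label{uph}
 \Iu(h) \ \leq \ C_1\Id+h\,\Iv.
\end{equation}

It remains to bound $\Iv$. Let $h=1/(20(N+1))$. Given $x$, set $y=x+e_1$ and $W_x=(B_x \cup B_y)\times(0,h)$. Suppose first that $x$ is pivotal and that $W_x$ contains no update. Reset $\xi_0(y)$ to $-\xi_0(x-e_1)$, add an update at $x$ during $(0,h/2)$, and add an update ``copy $x$'' at $y$ during $(h/2,h)$. No other update before time $h$ reads the spin of $x$ or $y$. Giving outcome $\sigma$ to the added update at $x$ thus amounts to starting the original process with $\xi_0(x)=\xi_0(y)=\sigma$, which yields $f=\sigma$. This update is therefore decisive. The modification costs a factor at most $16/(\kappa h^2)$, so these events contribute at most $16\,\Id/(\kappa h^2)$ to $\Iv$.

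Suppose next that $x$ is pivotal and that $W_x$ contains an update $r$. Either $x$ is still pivotal after $r$ is deleted, or $r$ is pivotal for one of the two values of $\xi_0(x)$. By the Mecke formula, the first case has probability at most $2(N+1)h\,P(x \hbox{ is pivotal})$. The second has probability at most four times the expected number of pivotal updates in $W_x$. Summing over $x$ and using \eqref{uph},
$$ \Iv \ \leq \ \frac{16}{\kappa h^2}\,\Id+2(N+1)\big(h\Iv+4\Iu(h)\big) \ \leq \ C_2\Id+\frac12\,\Iv. $$
Together with \eqref{russo} and \eqref{up}, this proves the lemma.
\end{proof}

\subsection*{Influence of a single vertex.}

Let $q=q(p,\ep)=\max_x P(x \hbox{ is pivotal})$. We show that $q$ is small on average, and that pivotality remains unlikely when a few updates are prescribed.

\begin{lemma}\label{lem:damage}
For all $\gamma>0$ there are $T_0$ and $n_0$ such that $\int_0^1 q(p,\ep)\,dp \leq \gamma$ whenever $T \geq T_0$, $n \geq n_0$ and $\ep \leq 1/2$.
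\end{lemma}

\begin{proof}
Run two processes with the same updates, starting from $\xi_0$ with the spin at the origin set to $+1$ and to $-1$. Let $D_t$ be the set where they differ. By translation invariance,
$$ q \ \leq \ P(D_T \neq \varnothing) \qquad \hbox{and} \qquad E|D_t| \ = \ \partial_p P(\xi_t(0)=+1). $$
In particular, $\int_0^1 E|D_t|\,dp \leq 1$. Suppose that $0<|D_t| \leq m<n$. Order $D_t$ so that each of its vertices has a neighbor that comes earlier or lies outside $D_t$. With probability at least $c_m=\kappa^m e^{-m(N+1)}/m!$, during the next unit of time these vertices copy those neighbors in that order, and no other update occurs in or next to $D_t$. In this case $D_{t+1}=\varnothing$. Since the empty set is absorbing, the sum of $P(0<|D_t| \leq m)$ over all integers $t$ is at most $1/c_m$. Also, for $t \leq T$,
$$ q \ \leq \ P(0<|D_t| \leq m)+E|D_t|/m. $$
Averaging over $t=1,\ldots,\lfloor T \rfloor$ gives $\int_0^1 q\,dp \leq 1/(c_m\lfloor T \rfloor)+1/m$. Take $m$ large and then $T$ large.
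\end{proof}

\begin{lemma}\label{lem:insert}
Assume that every mark has probability at least $\lambda>0$. Let $r_1,\ldots,r_j$, with $j \leq k$, be deterministic marked updates at distinct times in $(0,T)$. Then, for $0<h<1/k$,
$$ P(x \hbox{ is pivotal for } \omega \cup \{r_1,\ldots,r_j\}) \ \leq \ 2k^2(N+1)h+(\lambda h)^{-k}q. $$
\end{lemma}

\begin{proof}
Let $r_i$ occur at $(x_i,t_i)$ with $t_1<\cdots<t_j$. Let $F$ be the event that $\omega$ has no update in any of the sets $B_{x_i}\times[t_i-kh,t_i+kh]$. Then $P(F^c) \leq 2k^2(N+1)h$. With $t_i'=(1-kh/T)\,t_i$, consider the windows
$$ \{x_i\}\times(t_i'+(i-1)h,\ t_i'+ih), \qquad i=1,\ldots,j. $$
Their time intervals are disjoint, increasing in $i$ and contained in $(0,T)$, and the $i$th lies within $kh$ of $t_i$. Updates at distinct nonadjacent vertices commute. So, on $F$, moving each $r_i$ anywhere into its window does not change $f$ as a function of $\xi_0$. The probability that, for every $i$, the $i$th window contains exactly one update, with the mark of $r_i$, is at least $(\lambda h)^k$ times the probability that all the windows are empty. It follows that
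$$ q \ \geq \ (\lambda h)^k\,P(F \hbox{ and } x \hbox{ is pivotal for } \omega \cup \{r_1,\ldots,r_j\}). \qedhere $$
\end{proof}

\subsection*{Forgetting the initial configuration.}

Let $F$ be a function of finitely many independent variables $X=(X_i)$, each taking finitely many values. Its total influence is $\sum_i E\var_i(F)$, where $\var_i$ is the variance in $X_i$ alone. Its orthogonal decomposition is $F=\sum_S F^{=S}$, where
\begin{equation}\label{es}
 F^{=S} \ = \ \sum_{R \subset S}(-1)^{|S \setminus R|}\,E(F \mid X_R).
\end{equation}
We use the following theorem of Bourgain \cite{B}, in the form given in \cite[Section 10.5, Theorem 10.47]{O}, where $k$ is explicit. The variables there are identically distributed, which is no restriction since each may be padded with unused components.

\begin{theor}[Bourgain]\label{th:bourgain}
For all $K,\gamma>0$ there is an integer $k=k(K,\gamma)$ with the following property. If $F$ is $\{-1,+1\}$-valued with total influence at most $K$, then one can assign to each value of $X$ a family $\mathcal F_X$ of at most $k$ sets, each of size at most $k$, such that
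$$ E \sum_{S \notin \mathcal F_X} F^{=S}(X)^2 \ \leq \ \gamma. $$
\end{theor}

\begin{lemma}\label{lem:forget}
For all $\beta,K,\gamma>0$ there is $q_0>0$ such that the following holds. If $p \in [1/2,3/4]$, $\ep \in [\beta,1/2]$, $\Iv+\Iu \leq K$ and $q \leq q_0$, then $\rho(p,\ep) \geq 1-\gamma$.
\end{lemma}

\begin{proof}
Cut $(0,T)$ into equal slots. Below, $o(1)$ refers to the limit in which their length tends to zero, with $n$ and $T$ fixed. To each pair of a vertex and a slot, attach a cell variable that records the mark of the first update there, or the absence of updates. Let $F$ be the spin at the origin after the recorded updates are applied slot by slot, in a fixed order within each slot. It is a function of the initial spins and the cell variables, which are independent.

With probability $1-o(1)$, no slot contains two updates in all of $V$, and then $F=f$. The influence of an initial spin is at most the probability that flipping it changes $F$. That of a cell is at most four times the probability that emptying it changes $F$. The number of such spins and cells is at most $|V|+|\omega|$. By dominated convergence, the total influence of $F$ is at most $\Iv+4\Iu+o(1)$, hence at most $5K$ for short enough slots. Let $k=k(5K,\gamma)$.

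Prescribe the values of at most $k$ variables other than $\xi_0(x)$. Up to an event of probability $o(1)$, uniformly in the choices made, prescribing the cells amounts to adding at most $k$ deterministic updates to $\omega$. Prescribing the initial spins multiplies probabilities by at most $4^k$. By Lemma \ref{lem:insert}, the conditional probability that flipping $\xi_0(x)$ changes $F$ is thus at most
$$ \pi \ = \ 4^k\big(2k^2(N+1)h+(\lambda h)^{-k}q_0\big)+o(1), $$
where $\lambda=\lambda(\beta)>0$ is a lower bound on the probabilities of the finitely many marks. If $|S| \leq k$ and $S$ contains an initial spin, then pairing the terms of \eqref{es} that differ by this spin gives $|F^{=S}| \leq 2^k\pi$ everywhere.

Let $m$ be the conditional expectation of $F$ given the cells. By \eqref{half}, we have $0 \leq m \leq 1$. Orthogonality and Theorem \ref{th:bourgain} now give
$$ 2P(F=-1) \ = \ E(1-m) \ \leq \ E(1-m^2) \ = \ \sum_S E\big[(F^{=S})^2\big] \ \leq \ \gamma+k\,4^k\pi^2, $$
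where the sum is over the sets $S$ that contain an initial spin. Choose $h$ and then $q_0$ so small that the last term is at most $\gamma+o(1)$, and let the slots shrink.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\beta=\ep_0/(4C_0) \leq 1/8$ and $Q=[1/2,1/2+\beta]\times[\beta,2\beta]$. Fix $\gamma>0$ and take $q_0$ from Lemma \ref{lem:forget} with $K=3C_0/\beta$. The average of $\partial_\ep\rho$ over $Q$ is at most $1/\beta$. By Lemma \ref{lem:damage}, the average of $q$ over $Q$ is at most $q_0/3$ for all large $T$ and $n$. By Markov's inequality, some point of $Q$ has both $\partial_\ep\rho \leq 3/\beta$ and $q \leq q_0$. At that point, $\rho \geq 1-\gamma$ by Lemmas \ref{lem:compare} and \ref{lem:forget}.

The function $\rho$ is nondecreasing in both variables, and $\partial_p\rho \leq C_0\,\partial_\ep\rho$ by \eqref{russo} and Lemma \ref{lem:compare}. Consequently,
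$$ 1-\gamma \ \leq \ \rho(1/2+\beta,\,2\beta) \ \leq \ \rho(1/2-\beta,\,2\beta+2C_0\beta) \ \leq \ \rho(1/2-\beta,\,\ep_0). $$
The interactions have finite range, so letting $n \to \infty$ with $T$ fixed gives the same bound on $\Z^d$ for all large $T$. Since $\gamma$ is arbitrary and $(\eta_t)$ dominates $(\xi_t)$, the theorem holds with $\delta=\beta$.
\end{proof}

\section{Long range interactions}

This section proves Theorem \ref{th:range}. We follow the classical scheme of a deterministic limit combined with a block construction, see \cite{D,N}. By monotonicity, it is enough to treat finitely many pairs of parameters, so we fix $0<s_1<s_2<\infty$. Let $v_x$ be the fraction of type 2 neighbors of $x$, and set
$$ b(v) \ = \ \frac{v}{1+s_1(1-v)}, \qquad c(v) \ = \ \frac{1-v}{1+s_2v}, \qquad \Phi \ = \ \frac{b}{b+c}. $$
Each vertex carries two Poisson processes of rate one, whose points have independent labels $U$, uniform on $(0,1)$. At a point of the first, $x$ becomes type 2 if $U \leq b(v_x)$. At a point of the second, it becomes type 1 if $U \leq c(v_x)$. This graphical representation is monotone.

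Write $|\cdot|$ for the sup norm and $\Lambda(r)=\{x \in \Z^d : |x| \leq r\}$. A set is {\bf clean} if it contains no type 1. Given an integer $K \geq 5$, start with type 2 exactly on $\Lambda(L)$ and freeze the vertices outside $\Lambda(KL)$ in type 1. Let $G(L,T)$ be the event that $\Lambda(3L)$ is then clean throughout $[T,2T]$.

\subsection*{The deterministic recursion.}

The function $\Phi$ is increasing and Lipschitz, with $\Phi(0)=0$, $\Phi(1)=1$ and
$$ \frac{\Phi(v)}{1-\Phi(v)} \ = \ \frac{v}{1-v}\cdot\frac{1+s_2v}{1+s_1(1-v)}. $$
Hence $\Phi(v)>v$ exactly on $(v_*,1)$. The product of this ratio at $v$ and at $1-v$ exceeds one, so $\Phi(v)+\Phi(1-v)>1$ on $(0,1)$, and $\int_0^1\Phi>1/2$.

Let $J$ be the uniform density on the unit $\ell^1$ ball of $\R^d$. The next lemma is a spreading result of the kind studied by Weinberger \cite{W}. We prove it directly, with an energy argument like that of Goles and Olivos \cite{GO}.

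\begin{lemma}\label{lem:spread}
For all $\sigma \in (0,1)$ there are $\gamma,\delta_0 \in (0,1)$, $R<\infty$ and uniformly Lipschitz functions $\phi_0 \leq \phi_1 \leq \cdots$ from $\R^d$ to $[0,1]$ such that $\phi_{j+1}=(J*\Phi(\phi_j)-\gamma)_+$ and
$$ \phi_j(x)=0 \ \hbox{ for } |x|>R+j, \qquad \phi_j(x) \geq 1-\sigma \ \hbox{ for } |x| \leq \delta_0 j-R. $$
\end{lemma}

\begin{proof}
Take $\gamma_0>0$ so small that the convex function $H(v)=\int_0^v\Phi((t-\gamma_0)_+)\,dt$ has $H(1)>1/2$. Take a cube $B$ so large that $\int_B H(J*\ind_B)>|B|/2$. The functions $u_0=\ind_B$ and $u_{j+1}=\ind_B\,H'(J*u_j)$ decrease to a limit $w=\ind_B\,H'(J*w)$. By convexity, the inequality $u_{j+1} \leq u_j$ and the symmetry of $J$,
\begin{align*}
 \int_B \big[H(J*u_j)-H(J*u_{j+1})\big] \ &\leq \ \langle u_{j+1},J*(u_j-u_{j+1})\rangle \\
 &\leq \ \tfrac12\langle u_j,J*u_j\rangle-\tfrac12\langle u_{j+1},J*u_{j+1}\rangle.
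\end{align*}
Summing over $j$ gives $\int_B H(J*w) \geq \int_B H(J*\ind_B)-|B|/2>0$. Thus the compactly supported function $\phi_0=(J*w-\gamma_0)_+$ has a positive maximum $m$. Since $w \leq \Phi(\phi_0)$, we have $m \leq \Phi(m)-\gamma_0$, and so $m>v_*$.

Choose $\gamma \leq \gamma_0/2$ such that $\Phi(v) \geq v+2\gamma$ whenever $m \leq v \leq 1-\sigma$, and define $\phi_j$ by the recursion. The support grows by at most one at each step. The functions $J*u$ with $0 \leq u \leq 1$ are uniformly Lipschitz, hence so are the $\phi_j$. For the same reason, there is $\delta_0 \in (0,1)$ such that
$$ \phi_1 \ \geq \ (J*w-\gamma_0/2)_+ \ \geq \ \phi_0(\cdot+z) \quad \hbox{for all } |z| \leq \delta_0. $$
The recursion is monotone and commutes with translations. So the sequence is nondecreasing, and $\phi_j \geq m$ within distance $\delta_0 j$ of a maximum point of $\phi_0$. Finally, if $\phi_j \geq v$ on a cube, with $m \leq v \leq 1-\sigma$, then $\phi_{j+1} \geq v+\gamma$ on the concentric cube whose radius is smaller by one. At most $\lceil 1/\gamma \rceil$ such steps reach the level $1-\sigma$.
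\end{proof}

\subsection*{Coupling with independent spins.}

\begin{lemma}\label{lem:base}
There are $K \geq 5$ and times $T=T(M)$ such that $P(G(M^2,T)) \to 1$ as $M \to \infty$.
\end{lemma}

\begin{proof}
Choose $\sigma$ so small that
$$ \mu \ := \ \frac{1}{1+s_2(1-\sigma)} \ < \ b(1-\sigma) \ =: \ \nu $$
and apply Lemma \ref{lem:spread}. Take $\tau$ with $e^{-\tau/(1+s_2)} \leq \gamma/6$, and let
$$ L=M^2, \qquad j_1=\lceil(4M+R)/\delta_0\rceil, \qquad T=2\tau j_1, \qquad K=\lceil 5/\delta_0\rceil. $$
Put $\psi_t(x)=\phi_{j(t)}(x/M)$, where $j(t)=\min(\lfloor t/\tau\rfloor,j_1)$. For large $M$, the support of $\psi_0$ lies in $\Lambda(L)$ and that of $\psi_t$ lies in $\Lambda(KL)$. Also, $\psi_t \geq 1-\sigma$ on $\Lambda(4L)$ for $t \geq T/2$.

Construct $(\zeta_t)$ from the same initial configuration and graphical representation as the frozen process, but with $\psi_t(x)$ in place of $v_x$. Its coordinates are independent two-state chains. Since $b+c \geq 1/(1+s_2)$ and $\psi_t$ is nondecreasing in $t$,
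$$ P(\zeta_t(y)=2) \ \geq \ \Phi(\phi_{j(t)-1}(y/M))-\gamma/6 \quad \hbox{for } t \geq \tau, $$
while this probability is at least $\Phi(\phi_0(y/M))$ for $t<\tau$. Averages over $y \sim x$ are Riemann sums for the convolution with $J$. For large $M$, the recursion and the inequality $\phi_0 \leq \phi_1$ therefore give
$$ \frac1N\sum_{y \sim x}P(\zeta_t(y)=2) \ \geq \ \psi_t(x)+\frac{2\gamma}{3} \quad \hbox{whenever } \psi_t(x)>0. $$
Cut $[0,2T]$ into $O(M)$ intervals of length at most $\gamma/3$ on which $\psi$ is constant. A vertex of type 2 at the start of an interval loses this type during the interval with probability at most $\gamma/3$. Apply Hoeffding's inequality to the number of neighbors of $x$ that have type 2 throughout an interval, and take a union bound over the intervals and over $x \in \Lambda(KL)$. With probability tending to one, the fraction of type 2 neighbors of $x$ in $\zeta_t$ is at least $\psi_t(x)$ for all $x$ and all $t \leq 2T$. On this event, induction over the Poisson points in $\Lambda(KL)$ shows that the frozen process dominates $(\zeta_t)$. In particular, $v_x \geq 1-\sigma$ on $\Lambda(4L)\times[T/2,2T]$.

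On the same event, the type 1 vertices are contained, during $[T/2,2T]$, in the following contact process built from the same points. It starts fully occupied at time $T/2$ and stays occupied outside $\Lambda(4L)$. Inside, deaths occur at rate $\nu$, and births at rate $\mu$ times the fraction of occupied neighbors. Its occupation probabilities satisfy
$$ \partial_t m_t(x) \ \leq \ -\nu\,m_t(x)+\frac{\mu}{N}\sum_{y \sim x}m_t(y) \quad \hbox{for } x \in \Lambda(4L). $$
Take $\alpha>0$ with $\alpha \leq \nu-\mu$ and $\mu e^\alpha \leq \nu$. The maximum principle gives
$$ m_t(x) \ \leq \ e^{-\alpha(t-T/2)}+e^{\alpha(|x|-4L)/M}, $$
which is exponentially small in $M$ on $\Lambda(3L+M)\times[T,2T]$. Hence the expected number of occupied vertices in $\Lambda(3L)$ at time $T$, plus the expected number of births there during $[T,2T]$, tends to zero.
\end{proof}

\subsection*{Block construction.}

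Theorem \ref{th:range} follows from Lemma \ref{lem:base} and the following criterion.

\begin{lemma}\label{lem:block}
There is $p_*=p_*(d,K)>0$ such that, if $P(G(L,T)) \geq 1-p_*$ for some integer $L \geq M$ and some $T>0$, then type 2 wins.
\end{lemma}

\begin{proof}
Let $\ell=10K$, $L'=\ell L$, $T'=8\ell T$ and $p=1-P(G(L,T))$. Consider the sites $(z,n)$ with $z \in \Lambda(4\ell)$ and $0 \leq n \leq 16\ell-2$. Call a site good if the translate of $G(L,T)$ by $(Lz,nT)$ occurs. If $(z,n)$ is good and $Lz+\Lambda(L)$ is clean at time $nT$, then $Lz+\Lambda(3L)$ is clean during $[(n+1)T,(n+2)T]$. By monotonicity, this holds both for $(\eta_t)$ and for the process frozen outside $\Lambda(KL')$.

Two sites are independent if $|z-z'|>2K$ or $|n-n'| \geq 2$. Outside an event of probability at most $Cp^2$, with $C=C(d,K)$, there is thus a site $(z_0,n_0)$ such that all bad sites satisfy $|z-z_0| \leq 2K$ and $|n-n_0| \leq 1$. We claim that $G(L',T')$ then occurs.

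Pick $z_1 \in \Lambda(\ell-1)$ with $|z_1-z_0|>2K$. The box $Lz_1+\Lambda(L)$ is clean at every level. Spreading from this box, any $3\ell$ consecutive levels without bad sites make all the boxes $Lz+\Lambda(L)$, $z \in \Lambda(4\ell)$, clean.
\begin{enumerate}
\item If $n_0 \leq 4\ell$, then all these boxes are clean at level $7\ell+2$, and no site is bad from that level on. So $\Lambda(4L')$ is clean during $[T',2T']$.
\item If $n_0>4\ell$, then they are all clean at levels $3\ell$ and $3\ell+1$. From then until time $2T'$, the part of $\Lambda(4L')$ outside $Q=Lz_0+\Lambda((2K+1)L)$ stays clean. If $Q$ meets $\Lambda(3L')$, then $Q$ and its neighbors lie in $\Lambda(4L')$. Since $c(1)=0$, no type 1 can appear in $Q$.
\end{enumerate}
This proves the claim.

Let $L_k=\ell^kL$, $T_k=(8\ell)^kT$ and $p_k=1-P(G(L_k,T_k))$. We have shown that $p_{k+1} \leq Cp_k^2$, so $\sum_k p_k<\infty$ if $p_*=1/(2C)$. Suppose that $\Lambda(L_k)$ is clean at time $t$, and that all the sites of scale $k$, shifted in time by $t$, are good. Then $\Lambda(L_k)$ is clean during $[t+T_k,t+2T_{k+1}]$, and $\Lambda(L_{k+1})$ is clean at time $t+T_{k+1}$. When this is iterated, the successive time intervals leave no gap. Starting with $\Lambda(L_k)$ clean, every vertex is therefore eventually of type 2 with probability at least $1-C'\sum_{j \geq k}p_j$, where $C'$ is the number of sites.

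Finally, start with infinitely many vertices of type 2 and choose infinitely many of them far apart. Independently, each has a fixed positive probability of cleaning the translate of $\Lambda(L_k)$ around it at time 1. Almost surely one of them does. Apply the Markov property and let $k \to \infty$.
\end{proof}

\section{Strong selfish-weak selfish interactions}

This section proves Theorem \ref{th:cone}. By monotonicity, we may assume that $s_1>0$ and $2Ns_1<s_2<\infty$. A type 2 vertex is {\bf isolated} if it has no type 2 neighbor. Such a vertex flips at rate one however large $s_2$ is, so we count it at a discount. Let $\alpha=s_1/(1+s_1)$. Give weight $w(x)=0$ to type 1 vertices, $1-\alpha$ to isolated type 2 vertices, and $1$ to the other vertices. A {\bf discordant pair} is a pair $x \sim y$ with $x$ of type 1 and $y$ of type 2. For $\lambda>0$, define
$$ W \ = \ \sum_x e^{-\lambda\|x\|_1}\,w(x) \qquad \hbox{and} \qquad D \ = \sum_{(x,y) \ \rm discordant} e^{-\lambda\|y\|_1}. $$
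Let $\mathcal L$ be the generator of the process.

\begin{lemma}\label{lem:drift}
There are $c_1,\mu>0$ such that $\mathcal LW \geq c_1D$ and $\mathcal Le^{-\mu W} \leq 0$ for all small $\lambda$.
\end{lemma}

\begin{proof}
Share the flip rate of each vertex equally among the discordant pairs that contain it. Consider a pair $(x,y)$ in which $y$ has $k$ neighbors of type 2. Its share of the rate of $x$ is at least $1/(N(1+s_1))$, and its share of the rate of $y$ is $1/(N+s_2k)$.

When $x$ flips, no weight decreases, $x$ gains weight 1, and $y$ gains $\alpha$ if $k=0$. When $y$ flips, the loss is $1-\alpha$ if $k=0$, and at most $1+\alpha k$ otherwise. Ignoring the exponential factors, the pair thus contributes to the drift at least
$$ \frac{1+\alpha}{N(1+s_1)}-\frac{1-\alpha}{N} \quad \hbox{if } k=0, \qquad\quad \frac{1}{N(1+s_1)}-\frac{1+\alpha k}{N+s_2k} \quad \hbox{if } 1 \leq k<N. $$
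The first quantity equals $\alpha/(N(1+s_1))>0$. The second is positive because
$$ N(1+s_1)(1+\alpha k) \ = \ N+Ns_1(1+k) \ < \ N+s_2k. $$
All the vertices counted lie within distance $M$ of $y$, so their exponential factors are within a ratio $e^{\lambda M}$ of that of $y$. This gives $\mathcal LW \geq c_1D$ for small $\lambda$.

The jumps of $W$ are at most $N+1$, and the sum of their squares weighted by their rates is at most $CD$, uniformly in $\lambda \leq 1$. Hence $\mathcal Le^{-\mu W} \leq e^{-\mu W}(-c_1\mu+C\mu^2)D \leq 0$ for a small $\mu$ that does not depend on $\lambda$.
\end{proof}

Since $W$ is bounded, Lemma \ref{lem:drift} gives $E\int_0^\infty D(\eta_t)\,dt<\infty$. The flip rate of a given vertex is at most a constant times $D$. So each vertex flips finitely often, and the limiting configuration has no discordant pair, which means that it is constant. As $e^{-\mu W(\eta_t)}$ is a supermartingale, the limit is the all 1 configuration with probability at most $e^{-\mu W(\eta_0)}$. If $\eta_0$ has infinitely many vertices of type 2, then $W(\eta_0) \to \infty$ as $\lambda \to 0$, and this probability is zero. Theorem \ref{th:cone} follows.

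\end{document}
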